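\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\Sm}{{\mathbf{Sm}}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title[Short proofs in equivariant motivic homotopy]
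{Short proofs in the motivic homotopy theory of group scheme actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main theorem of Krishna and {\O}stv{\ae}r on
equivariant motivic homotopy theory. One lemma on generic points identifies the
equivariant Nisnevich topology and reduces purity to affine schemes, where a
tubular neighborhood is given by a formula. The blow-up theorem follows from
the naturality of purity. Contractible affine curves and their equivariant
vector bundles are classified using only the theorems of L\"uroth and Maschke
and Galois descent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we reprove the theorem of Krishna and {\O}stv{\ae}r
\cite[Theorem~1.1]{KO} which carries the foundational results of Morel and
Voevodsky \cite{MV} over to schemes with a group action.

As in \cite{KO}, we fix a field $k$ and a smooth affine $k$-group scheme $G$
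whose group of components $\ov{G}=G/G^0$ is constant. All $k$-schemes are
separated and of finite type, and $\Sm^G_k$ is the category of smooth
$G$-schemes. We call $G$ {\sl tame} if it is a finite constant group of order
invertible in $k$. We prove the following.

\begin{thm}\label{thm:main}
Let $k$ and $G$ be as above.
\begin{enumerate}
\item The equivariant Nisnevich topology on $\Sm^G_k$ is the topology of a
$cd$-structure which is complete, regular and bounded.
\item Simplicial presheaves on $\Sm^G_k$ carry proper simplicial local and
motivic model structures. Local weak equivalences are detected by equivariant
Nisnevich homotopy sheaves. The motivic structure is the localization of the
local one at the projections of equivariant vector bundles.
\item Equivariant $K$-theory is representable in the motivic homotopy category.
In particular, it inverts motivic weak equivalences in $\Sm^G_k$.
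\item If $G$ is tame, the equivariantly contractible smooth affine curves are
the one-dimensional representations of $G$, and every equivariant vector bundle
on such a curve is trivial.
\item If $G$ is tame, the purity and blow-up theorems hold for every closed
immersion in $\Sm^G_k$.
\end{enumerate}
\end{thm}

The proof is shorter than the earlier ones for four reasons. First,
Lemma~\ref{lem:extend} enlarges an invariant open set by one distinguished
square. It replaces both the splitting sequences used for (1) and the \v{C}ech
resolution used for (5). Second, a smooth affine pair is linearized globally by
adding normal vectors to points inside a representation
(Proposition~\ref{prop:tube}). Third, the blow-up theorem needs no local
argument, since it follows from purity applied to the center and to the
exceptional divisor. Fourth, (4) needs neither $K$-theory nor results on the
equivariant Serre problem: a basis of the bundle is read off from an invariant
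degree function.

Parts (2) and (3) follow from (1) in the usual way, and we claim no novelty for
these two deductions. Beyond textbook material, we use the abstract theory of
$cd$-structures and Bousfield localization and, for (3), the theorems of
Thomason that are also used in \cite{KO}. We use no result of \cite{KO},
\cite{HKO} or \cite{Hoy}, and we do not assume the non-equivariant purity
theorem.

\vskip .3cm

{\sl Related works:}
The equivariant Nisnevich topology goes back to Voevodsky \cite{Del}. Its covers
are described by splitting sequences and stabilizers in \cite{KO}, \cite{HVO},
\cite{HKO} and \cite{KR}, and Lemma~\ref{lem:extend} condenses those arguments.
The density structure we use, and the idea of shrinking a square by deleting
closures, are from \cite{V2}. The proofs of boundedness in \cite{KO} and
\cite{HKO} rest on several results of \cite{V2}, which we replace by a count of
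codimensions.

Heller, Krishna and {\O}stv{\ae}r \cite[Theorem~7.6]{HKO} extended purity to
tame abelian groups over perfect fields with enough roots of unity. The work
closest to our proof of (5) is that of Hoyois \cite[Theorem~3.23]{Hoy}, who
treats more general groups and base schemes. He obtains his \'etale
neighborhoods from general equivariant lifting results (see
\cite[Corollary~2.24]{Hoy}), which we do not need, and he carries the blow-up
statement through the reduction to vector bundles along with purity. All these
proofs, ours included, follow the plan of \cite[\S~3.2]{MV}: deform to the
normal bundle and compare locally with a zero section. Our formula for the
comparison is the classical one from differential topology
\cite[Chapter~4]{Hir}. We take the induced affine neighborhoods from
\cite[Lemma~2.20]{HKO}. The naturality of purity and the computation for the
blow-up of a zero section are in \cite{Hoy}.

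The proof of (4) in \cite{KO} combines (3) with theorems of Thomason and Vistoli
and with work on the equivariant Serre problem such as \cite{MMP}. We use
instead the $\A^1$-rigidity argument familiar for the trivial group \cite{AM};
the non-equivariant statement over an arbitrary field is
\cite[Proposition~3.3]{DMO}. Our treatment of bundles is an equivariant form of
the reduced bases of Dedekind and Weber \cite{DW}.

\vskip .3cm

{\sl Outline of the paper:}
Parts (1) and (2) are proved in \S~\ref{sec:cd} and \S~\ref{sec:models}. We
construct tubular neighborhoods in \S~\ref{sec:lin} and deduce (5) in
\S~\ref{sec:purity}. Parts (3) and (4) are proved in \S~\ref{sec:K}.

\vskip .3cm

{\sl Generalizations:}
The precise forms of (4) and (5) in \cite{KO} are Theorems 10.7, 9.1 and 9.4
there. They concern tame cyclic groups, with $k$ infinite and containing
$\mu_{|G|}$ in (4), and with $k$ algebraically closed and $|G|$ prime in (5).
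Of these hypotheses we keep only tameness. Examples~\ref{exm:wild-purity} and
\ref{exm:wild-bundle} show that it cannot be dropped.

\section{The $eN$-topology and its $cd$-structure}\label{sec:cd}

A subset of a $G$-scheme $X$ is {\sl invariant} if it has the same preimage
under the action and the projection $G\times X\to X$. Both maps are smooth.
Hence the closure of an invariant subset is invariant, $GU$ is open when $U$ is
open, and an invariant locally closed subset with its reduced structure is a
$G$-scheme. Since $\ov{G}$ is constant, the components of $G$ are geometrically
irreducible. Thus $\ov{G}$ permutes the irreducible components of $X$, and so
their generic points. Equivariant \'etale maps commute with these permutations.

\subsection{Stabilizers and covers}
The {\sl set-theoretic stabilizer} $S_x$ of $x\in X$ is the set of points
$g\in G$ such that the action sends some point of $G\times X$ above $(g,x)$ to
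$x$. For a finite constant group this is $\{g\mid gx=x\}$. We need two
properties.
\begin{itemize}
\item[(S1)] $S_y\subseteq S_{f(y)}$ for every equivariant map $f$, with equality
if $f$ is an immersion.
\item[(S2)] If $x$ is a generic point of $X$, then $S_x$ is the preimage of the
stabilizer of $x$ in $\ov{G}$.
\end{itemize}
The first is clear. For the second, let $C$ be the closure of $x$ and let
$\gamma\in\ov{G}$ be the class of $g$. Then $g$ acts as an automorphism of
$X_{k(g)}$ carrying $C_{k(g)}$ onto $(\gamma C)_{k(g)}$. If $\gamma C=C$, it
permutes the generic points of $C_{k(g)}$, which lie above $x$. If
$\gamma C\ne C$, then $x\notin\gamma C$.

\begin{defn}\label{defn:cover}
A point $x\in X$ {\sl lifts} along an equivariant \'etale map $Y\to X$ if some
$y\in Y$ above $x$ has $k(y)=k(x)$ and $S_y=S_x$. A family of such maps is an
{\sl equivariant Nisnevich cover}, or {\sl $eN$-cover}, if each point of $X$
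lifts along one of them.
\end{defn}

\begin{remk}
This is \cite[Definition~2.4]{KO}. There $S_x$ is described through an action of
the topological space of $G$ on that of $X$, which needs an interpretation when
$\dim G>0$. The choice does not affect the topology, as our proofs use only
(S1) and the fact that the stabilizer of a generic point determines its
stabilizer in $\ov{G}$.
\end{remk}

\subsection{Distinguished squares}
A {\sl distinguished square} is a Cartesian square
\begin{equation}\label{eqn:square}
\xymatrix{B \ar[r] \ar[d] & Y \ar[d]^{p} \\ A \ar[r]_{j} & X}
\end{equation}
in $\Sm^G_k$ such that $j$ is an open immersion, $p$ is \'etale, and $p$ is an
isomorphism over $(X\setminus A)_{\rm red}$. The {\sl $cd$-topology} is
generated by the families $\{j,p\}$ and the empty cover of $\emptyset$. We
follow the terminology of \cite[\S~2]{V1}.

\begin{prop}\label{prop:crb}
The distinguished squares form a complete, regular and bounded $cd$-structure.
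\end{prop}

\begin{proof}
Distinguished squares are stable under base change, and only the empty scheme
maps to $\emptyset$. This implies completeness \cite[Lemma~2.4]{V1}. The
diagonal $Y\to Y\times_XY$ is an open immersion whose image contains the
complement of $B\times_AB$ and meets $B\times_AB$ in $B$. So the square formed
by the diagonals of $B\to A$ and $Y\to X$ is distinguished. This implies
regularity \cite[Lemma~2.11]{V1}.

Put $c(x)=\dim\sO_{X,x}$. This number is preserved by \'etale maps and strictly
increases under proper specialization. Let $D_i(X)$ consist of the equivariant
open immersions into $X$ whose image contains all points with $c(x)<i$. These
classes decrease with $i$, contain the isomorphisms and are closed under
composition. Moreover $\emptyset\in D_0(X)$, and $D_i(X)$ consists of
isomorphisms for $i>\dim X$. So they form a density structure which is locally
of finite dimension.

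It remains to see that \eqref{eqn:square} is reducing. Given $B_0\in D_i(B)$,
$A_0\in D_{i+1}(A)$ and $Y_0\in D_{i+1}(Y)$, we need a distinguished subsquare
over some $X'\in D_{i+1}(X)$ whose other corners lie in $B_0$, $A_0$ and $Y_0$.
Taking closures in $Y$ and $X$ respectively, define invariant open sets
\[
Y'=Y_0\setminus\bigl(\,\ov{B\setminus B_0}\,\cup\,
p^{-1}(\ov{A\setminus A_0})\,\bigr),\qquad X'=A_0\cup p(Y').
\]
Then $X'\setminus A_0=p(Y')\setminus A$, so $A_0$ and $Y'$ define a
distinguished square over $X'$. Its fourth corner lies in
$Y'\cap B\subseteq B_0$.

Let $x\in X$ have $c(x)\le i$. If $x\in A$, then $x\in A_0$. Otherwise let $y$
be the point of $Y$ above $x$. It lies in $Y_0$. It is not in
$p^{-1}(\ov{A\setminus A_0})$, where $c\ge i+1$. It is not in
$\ov{B\setminus B_0}$ either, since a point of this set outside $B$ is a proper
specialization of a point with $c\ge i$. Thus $y\in Y'$. In both cases
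$x\in X'$, so $X'\in D_{i+1}(X)$.
\end{proof}

\subsection{Comparison of the two topologies}

\begin{lem}\label{lem:extend}
Let $A$ be an invariant open subset of $X\in\Sm^G_k$, and let $x$ be a generic
point of $Z=(X\setminus A)_{\rm red}$. Suppose that $x$ lifts along an
equivariant \'etale map $f:Y\to X$. Then there are invariant open subsets
$X'\supseteq A\cup\{x\}$ of $X$ and $Y'$ of $Y$ such that $A\to X'$ and
$Y'\to X'$ define a distinguished square.
\end{lem}

\begin{proof}
Let $y$ be a lift of $x$. As $Y_Z=Y\times_XZ$ is \'etale over $Z$, all points
above $x$ are generic points of $Y_Z$. Delete from $Y$ the irreducible
components of $Y_Z$ whose generic points are not in the orbit $\ov{G}y$. Their
union is closed and invariant. A remaining point above $x$ has the form
$\gamma y$ with $\gamma x=x$, so it equals $y$ by (S1) and (S2).

Now $Y_Z\to Z$ is an isomorphism over $\Spec\sO_{Z,x}=\Spec k(x)$, hence over an
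open neighborhood $T$ of $x$ in $Z$. By equivariance and faithfully flat descent
along $G\times T\to GT$, it is an isomorphism over $GT$. Take $X'=A\cup GT$ and
$Y'=f^{-1}(X')$.
\end{proof}

\begin{thm}\label{thm:topology}
A sieve is covering for the $cd$-topology if and only if it contains an
$eN$-cover.
\end{thm}

\begin{proof}
By completeness, a covering sieve of a nonempty scheme contains a family
obtained by composing isomorphisms and families $\{j,p\}$. These are $eN$-covers
by (S1), and $eN$-covers are closed under composition.

Conversely, let $R$ be a sieve on $X$ containing an $eN$-cover. Choose a maximal
invariant open $A\subseteq X$ on which $R$ restricts to a covering sieve. If
$A\ne X$, apply Lemma~\ref{lem:extend} to a generic point of $X\setminus A$ and
a member of the cover along which it lifts. The pullbacks of $R$ to $A$ and to
$Y'$ are covering. Hence so is its pullback to $X'$, contradicting maximality.
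\end{proof}

This proves Theorem~\ref{thm:main}(1). Smoothness of the schemes played no role,
so the same proof applies to the category of all $G$-schemes.

\section{Model structures on motivic $G$-spaces}\label{sec:models}

A {\sl motivic $G$-space} is a simplicial presheaf on $\Sm^G_k$. Start with the
projective, flasque \cite{Isa} or injective model structure on motivic
$G$-spaces. Each is proper, combinatorial and simplicial, with schemewise weak
equivalences. The {\sl local} model structure is its left Bousfield localization
at the maps
\[
\operatorname{hocolim}(A\leftarrow B\to Y)\longrightarrow X
\]
for all squares \eqref{eqn:square}, and at the map from the empty presheaf to
the presheaf represented by $\emptyset$. The {\sl motivic} model structure is
the further localization at the projections $X\times\A^1\to X$, where $G$ acts
trivially on $\A^1$.

\begin{thm}\label{thm:models}
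These model structures exist and are proper, combinatorial and simplicial. Their
weak equivalences do not depend on which of the three structures we start with.
A map is a local weak equivalence if and only if it induces isomorphisms on the
$eN$-sheaves $\pi_0$ and $\pi_n$, for all $n\ge1$ and all local base points. The
motivic structure is also the localization of the local one at all equivariant
vector bundle projections.
\end{thm}

\begin{proof}
A left proper combinatorial simplicial model category can be localized at any
set of maps, and the result has the same three properties
\cite[Proposition~A.3.7.3]{Lur}. The new weak equivalences are defined by
derived mapping spaces, so they depend only on the set and on the old weak
equivalences. The description by homotopy sheaves holds for every complete,
regular and bounded $cd$-structure \cite[\S~3]{V1}. It applies here by
Proposition~\ref{prop:crb} and Theorem~\ref{thm:topology}.

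On any small site the local injective structure is right proper
\cite[Chapter~5]{J2}, and so is its localization at the maps $U\times I\to U$
for a presheaf $I$ with a global point \cite[Appendix~A]{J1}. Right properness
depends only on the weak equivalences \cite[\S~2]{Rez}, so it holds in all
cases.

Finally, let $E\to X$ be an equivariant vector bundle. Scalar multiplication
$E\times\A^1\to E$ is an equivariant homotopy between the identity and the
retraction onto the zero section. Hence $E\to X$ is already a motivic weak
equivalence.
\end{proof}

This proves Theorem~\ref{thm:main}(2). Pointed motivic $G$-spaces inherit these
model structures. We write $[-,-]$ and $[-,-]_\bullet$ for morphisms in the
unpointed and pointed motivic homotopy categories.

Following \cite{KO}, we call $\sF$ {\sl $\A^1$-flasque} if $\sF(\emptyset)$ is
contractible, $\sF$ sends distinguished squares to homotopy Cartesian squares,
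and all maps $\sF(X)\to\sF(X\times\A^1)$ are weak equivalences. For a presheaf
of sets, the first two conditions say that it is an $eN$-sheaf
\cite[Lemma~2.9, Proposition~2.15]{V1}.

\begin{lem}\label{lem:maps}
Let $\sF$ be $\A^1$-flasque. If $\sF$ is pointed, then
$[S^i\wedge X_+,\sF]_\bullet=\pi_i\sF(X)$ for $X\in\Sm^G_k$. If $\sF$ is a
presheaf of sets, then $[\sX,\sF]=\Hom(\sX,\sF)$ for every motivic $G$-space
$\sX$, and likewise with base points.
\end{lem}

\begin{proof}
By the Yoneda lemma, a fibrant replacement of $\sF$ in the schemewise injective
structure is local for all the maps we inverted. So morphisms to $\sF$ can be
computed in the schemewise homotopy category, where the formulas are immediate.
\end{proof}

\section{Linearization of affine $G$-schemes}\label{sec:lin}

In this section and the next, $G$ is tame. A {\sl pair} $(X,Z)$ is a closed
immersion $Z\subseteq X$ in $\Sm^G_k$. A {\sl map of pairs} $f:(X',Z')\to(X,Z)$
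is an equivariant map with $f^{-1}(Z)=Z'$ as schemes. We call it
{\sl excisive} if it is \'etale and $Z'\to Z$ is an isomorphism. We identify the
base of a vector bundle with its zero section.

\begin{prop}\label{prop:tube}
Let $(X,Z)$ be a pair with $X$ affine, and let $N$ be its normal bundle. There
are excisive maps
\[
(X,Z)\xleftarrow{\ p\ }(W,Z)\xrightarrow{\ q\ }(N,Z).
\]
The same holds for $(U,Z\cap U)$, for every invariant open $U\subseteq X$.
\end{prop}

\begin{proof}
The translates of a finite set of generators of $k[X]$ give an equivariant
closed embedding of $X$ in a representation $V$. On the affine scheme $Z$, the
inclusions of bundles $TZ\subseteq TX|_Z\subseteq Z\times V$ split. Averaging
the projections over $G$ makes the splittings equivariant:
\[
TX|_Z=TZ\oplus N,\qquad Z\times V=TZ\oplus N\oplus M.
\]
On the total space of $N\oplus M$, consider the equivariant map
\[
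e:N\oplus M\to V,\qquad e(z,n,m)=z+n+m.
\]
Put $W=e^{-1}(X)$, $p=e|_W$ and $q(z,n,m)=(z,n)$. Both $p$ and $q$ restrict to
the identity of $Z$.

Along $Z$, the differential of $e$ is the identity of $TZ\oplus N\oplus M$. So
$e$ and its base change $p$ are \'etale along $Z$. In particular $W$ is smooth
along $Z$, with $TW|_Z=TZ\oplus N$. The differential of $q$ along $Z$ is the
identity of this bundle, so $q$ is \'etale along $Z$ too.

Replace $W$ by the invariant open set on which $p$ and $q$ are both \'etale.
Then $Z$ is open in $p^{-1}(Z)$ and in $q^{-1}(Z)$, being a section of their
\'etale maps to $Z$. Deleting the invariant closed sets $p^{-1}(Z)\setminus Z$
and $q^{-1}(Z)\setminus Z$ makes $p$ and $q$ excisive. For the last assertion,
restrict them to $p^{-1}(U)\cap q^{-1}(N|_{Z\cap U})$.
\end{proof}

\section{Equivariant purity and blow-ups}\label{sec:purity}

We work in the motivic injective model structure, where the cofibrations are the
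monomorphisms. For a pair $(X,Z)$ put
\[
\langle X,Z\rangle=X/(X\setminus Z).
\]
This quotient is a homotopy cofiber, and $\langle N,Z\rangle$ is the Thom space
$\Th(N)$. Distinguished squares are homotopy cocartesian, so an excisive map
induces a weak equivalence on these quotients.

\begin{thm}\label{thm:purity}
For every pair $(X,Z)$ with normal bundle $N$, there is a canonical isomorphism
$X/(X\setminus Z)\simeq\Th(N)$ in the pointed motivic homotopy category. More
precisely, both maps in \eqref{eqn:zigzag} below are motivic weak equivalences.
\end{thm}

\subsection{The deformation space}
Let $I$ be the ideal of $Z$. The deformation to the normal bundle
\cite[Chapter~5]{Ful} is the $G$-scheme
\[
D=\Spec_X\sO_X[t,It^{-1}],
\]
where $t$ is invariant. It is flat over $\A^1=\Spec k[t]$, equal to
$X\times(\A^1\setminus 0)$ away from $t=0$, and has fiber $N$ at $t=0$. So it is
smooth. The ideal generated by $It^{-1}$ has quotient $\sO_Z[t]$ and defines a
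pair $(D,Z\times\A^1)$. The inclusions of the fibers at $1$ and $0$ are maps of
pairs and give
\begin{equation}\label{eqn:zigzag}
\langle X,Z\rangle\longrightarrow\langle D,Z\times\A^1\rangle
\longleftarrow\langle N,Z\rangle.
\end{equation}

If $f:(X',Z')\to(X,Z)$ is any map of pairs, then $I$ generates the ideal of
$Z'$. Hence $f$ induces maps of pairs $(D',Z'\times\A^1)\to(D,Z\times\A^1)$ and
$(N',Z')\to(N,Z)$, and \eqref{eqn:zigzag} is natural in $f$. If $f$ is \'etale,
then $D'=D\times_XX'$ and $N'=N\times_XX'$ by flatness.

Call $(X,Z)$ {\sl pure} if both maps in \eqref{eqn:zigzag} are motivic weak
equivalences.

\begin{lem}\label{lem:pure}
Pure pairs have the following properties.
\begin{enumerate}
\item If $E\to Z$ is an equivariant vector bundle, then $(E,Z)$ is pure.
\item The source of an excisive map is pure if and only if its target is.
\item Given a square \eqref{eqn:square}, the pair $(X,Z)$ is pure if its
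pullbacks to $A$, $Y$ and $B$ are pure.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $E=\Spec_Z\Sym(\sE)$, then $D=\Spec_Z\Sym(\sE t^{-1})[t]$. So
$(D,Z\times\A^1)\cong(E\times\A^1,Z\times\A^1)$, and the maps in
\eqref{eqn:zigzag} come from the sections at $1$ and $0$. These are weak
equivalences on $E$ and on $E\setminus Z$, hence on the quotient.

(2) The induced maps $D'\to D$ and $N'\to N$ are again excisive, so the two
diagrams \eqref{eqn:zigzag} are termwise weakly equivalent.

(3) For $U$ \'etale over $X$, each term of the diagram \eqref{eqn:zigzag} of
$(U,Z\times_XU)$ has the form $(P\times_XU)/(P^\circ\times_XU)$. Here $P$ is
$X$, $D$ or $N$, and $P^\circ$ is a fixed invariant open subset of $P$. The base
changes of \eqref{eqn:square} to $P$ and to $P^\circ$ are distinguished. Since
homotopy cofibers commute with homotopy pushouts, the diagram for $X$ is the
homotopy pushout of the diagrams for $A\leftarrow B\to Y$.
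\end{proof}

\subsection{Purity for all pairs}

\begin{proof}[Proof of Theorem~\ref{thm:purity}]
By Proposition~\ref{prop:tube} and Lemma~\ref{lem:pure}(1),(2), the restriction
of an affine pair to any invariant open subset is pure.

For an arbitrary pair, choose a maximal invariant open $A\subseteq X$ such that
$(A,Z\cap A)$ is pure. Suppose $A\neq X$. Let $x$ be a generic point of
$X\setminus A$, and put $H=S_x$. Intersecting the $H$-translates of an affine
neighborhood of $x$ gives an $H$-invariant neighborhood $U$, which is affine
because $X$ is separated. The $G$-scheme $Y=\coprod_{gH\in G/H}gU$ is affine and
\'etale over $X$, and the copy of $x$ in the summand $U$ is a lift of $x$.

Lemma~\ref{lem:extend} gives a distinguished square over some
$X'\supsetneq A$, with corners $A$, $Y'$ and $A\times_XY'$. The last two are
invariant open subsets of $Y$, so the pullbacks of $(X,Z)$ to them are pure. By
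Lemma~\ref{lem:pure}(3), the pair $(X',Z\cap X')$ is pure. This contradicts
maximality.
\end{proof}

\subsection{Blow-ups}
A map of pairs $f:(X',Z')\to(X,Z)$ gives a commutative square of motivic
$G$-spaces
\[
Q(f):\quad\vcenter{\xymatrix{
Z' \ar[r] \ar[d] & \langle X',Z'\rangle \ar[d] \\
Z \ar[r] & \langle X,Z\rangle.}}
\]

\begin{thm}\label{thm:blowup}
Let $(X,Z)$ be a pair and $U=X\setminus Z$. Let $f:X'\to X$ be the blow-up along
$Z$, with exceptional divisor $Z'$. Then $Q(f)$ is homotopy cocartesian. That
is, $(X'/U)\amalg_{Z'}Z\to X/U$ is a motivic weak equivalence.
\end{thm}

\begin{proof}
The blow-up is a map of pairs, so naturality gives maps of squares
\[
Q(f)\longrightarrow Q(D'\to D)\longleftarrow Q(N'\to N).
\]
They are weak equivalences on the left corners by $\A^1$-invariance, and on the
right corners by Theorem~\ref{thm:purity}. It therefore suffices to treat
$Q(N'\to N)$, which is the outer rectangle of
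\[
\xymatrix{
Z' \ar[r] \ar[d] & N' \ar[r] \ar[d] & N'/(N'\setminus Z') \ar[d] \\
Z \ar[r] & N \ar[r] & N/(N\setminus Z).}
\]
The left square is homotopy cocartesian because zero sections are weak
equivalences. The bundle $N'$ is the tautological line bundle on $Z'=\P(N)$, and
$N'\to N$ is the tautological map. It identifies $N'\setminus Z'$ with
$N\setminus Z$. So the two rows of the right square collapse the same
subobject, and this square is homotopy cocartesian as well.
\end{proof}

This proves Theorem~\ref{thm:main}(5).

\begin{exm}\label{exm:wild-purity}
Purity fails for $G=\Z/p$ in characteristic $p$. Let $\sF(U)$ be the group of
locally constant functions from the fixed scheme $U^G$ to $\Z/2$. If $Y\to X$ is
\'etale, then $Y^G$ is open in $Y\times_XX^G$. So the fixed schemes of a
distinguished square form an ordinary Nisnevich square, and $\sF$ is
$\A^1$-flasque. Let $G$ act on $X=\P^1$ by $x\mapsto x+1$, and let
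$Z=\{\infty\}$. Then $X^G$ is supported on $Z$, while $G$ acts trivially on
$N=\A^1$. Lemma~\ref{lem:maps} gives $[\langle X,Z\rangle,\sF]_\bullet=\Z/2$ and
$[\Th(N),\sF]_\bullet=0$.
\end{exm}

\section{Equivariant $K$-theory and contractible curves}\label{sec:K}

\subsection{Descent and representability}
Here $G$ need not be tame. Let $\sK^G(X)$ and $\sG^G(X)$ be the $K$-theory
spectra of equivariant vector bundles and of equivariant coherent sheaves on a
$G$-scheme $X$, and put $K^G_i(X)=\pi_i\sK^G(X)$. After the usual
strictification of pullbacks, $\sK^G$ is a presheaf and $\sG^G$ is functorial
for flat maps. We use three theorems of Thomason.
\begin{itemize}
\item[(T1)] For an invariant closed subscheme $Z\subseteq X$, there is a fiber
sequence of spectra $\sG^G(Z)\to\sG^G(X)\to\sG^G(X\setminus Z)$, natural for
flat pullback \cite[Theorem~2.7]{T1}.
\item[(T2)] The map $\sG^G(X)\to\sG^G(X\times\A^1)$ is an equivalence
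\cite[Theorem~4.1]{T1}.
\item[(T3)] For $X\in\Sm^G_k$, the map $\sK^G(X)\to\sG^G(X)$ is an equivalence
\cite[Theorem~5.7]{T1}.
\end{itemize}
The equivariant resolution property behind (T3) holds because $X$ is normal and
has an ample family of line bundles; see \cite{T2} and
\cite[Theorem~2.1]{Tot}.

\begin{thm}\label{thm:K}
For $X\in\Sm^G_k$ and $i\ge0$, there is a natural isomorphism
\[
K^G_i(X)\cong[S^i\wedge X_+,\Omega^\infty\sK^G]_\bullet.
\]
Hence motivic weak equivalences in $\Sm^G_k$ induce isomorphisms on $K^G_*$.
\end{thm}

\begin{proof}
Apply $\sG^G$ to \eqref{eqn:square}. By (T1), the fibers of the two restriction
maps to the open subsets are both $\sG^G((X\setminus A)_{\rm red})$, and $p$
induces an equivalence between them. So the resulting square of spectra is
homotopy Cartesian. With (T2) and (T3), this shows that $\Omega^\infty\sK^G$ is
$\A^1$-flasque, and Lemma~\ref{lem:maps} applies.
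\end{proof}

This proves Theorem~\ref{thm:main}(3).

\subsection{Contractible curves and their vector bundles}
A smooth $G$-scheme $X$ is {\sl equivariantly contractible} if $X\to\Spec k$ is
a motivic weak equivalence. An equivariant vector bundle on $X$ is
{\sl trivial} if it is isomorphic to $V\times X$ for a representation $V$.

\begin{thm}\label{thm:curves}
Let $G$ be tame. A smooth affine $G$-curve $X$ is equivariantly contractible if
and only if it is isomorphic to a one-dimensional representation. In that case
every equivariant vector bundle on $X$ is trivial.
\end{thm}

\begin{proof}
Representations are contractible by Theorem~\ref{thm:models}. Suppose that $X$
is contractible, and let $L$ be a separable closure of $k$.

\smallskip
{\bf Claim 1:} $X_L\cong\A^1_L$ as an $L$-scheme.

Let $T$ be a separated $L$-scheme such that every $L$-map $\A^1_L\to T$ is
constant. The presheaf $U\mapsto\Hom_L(U_L,T)$, which ignores the action, is an
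$eN$-sheaf by \'etale descent. It is $\A^1$-invariant, because a map
$U_L\times\A^1\to T$ is constant on the line over each point of the dense set
$U(L)$. By Lemma~\ref{lem:maps} it takes the same value on $X$ and on $\Spec k$.
In other words, every $L$-map $X_L\to T$ is constant.

Taking two points for $T$ shows that $X_L$ is connected. Since the identity of
$X_L$ is not constant, $X_L$ itself cannot serve as $T$. So there is a
nonconstant map $\A^1_L\to X_L$. It extends to a surjection from $\P^1_L$ onto
the regular completion $C$ of $X_L$, and $C\cong\P^1_L$ by L\"uroth's theorem.
The nonempty set $C\setminus X_L$ can contain only the image of $\infty$, which
is a rational point. This proves the claim.

\smallskip
{\bf Claim 2:} $k[X]=k[t]$, where $G$ acts on $t$ by a character.

Let $P\subset L[X_L]$ be the span of the elements which generate this
$L$-algebra. In any coordinate, $P$ is the space of polynomials of degree at
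most one. By definition it is stable under $G$ and under ${\rm Gal}(L/k)$. It
therefore descends to a two-dimensional $G$-submodule of $k[X]$ containing $k$.
By Maschke's theorem this submodule is $k\oplus kt$ with $kt$ stable under $G$.
The map $k[t]\to k[X]$ is an isomorphism, since it becomes one over $L$.

\smallskip
{\bf Claim 3:} Every equivariant vector bundle on $X$ is trivial.

The sections of such a bundle form a free $k[t]$-module $M$ of finite rank with
a semilinear $G$-action. Fix any basis, let $\deg m$ be the largest degree of a
coordinate of $m$, and put
\[
d(m)=\max_{g\in G}\deg(gm),\qquad M_n=\{m\in M\mid d(m)\le n\},
\]
with $d(0)=-\infty$. The $M_n$ are $G$-stable $k$-subspaces with union $M$, and
$M_{-1}=0$. By Claim~2 we have $d(tm)=d(m)+1$. So $t$ acts injectively on
$\gr M=\bigoplus M_n/M_{n-1}$.

By Maschke's theorem, choose a $G$-stable complement $V_n$ to
$M_{n-1}+tM_{n-1}$ in $M_n$. Then $\gr_nM=V_n\oplus t\gr_{n-1}M$, and by
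induction
\[
\gr_nM=V_n\oplus tV_{n-1}\oplus\dots\oplus t^nV_0.
\]
Put $V=\bigoplus V_n$, and filter $k[t]\otimes_kV$ by giving $t^a\otimes V_n$
degree $a+n$. The equivariant $k[t]$-linear map $k[t]\otimes_kV\to M$ is an
isomorphism on associated graded spaces, hence an isomorphism. In particular
$\dim V$ is the rank of $M$, and the bundle is trivial.
\end{proof}

This proves part (4) and completes the proof of Theorem~\ref{thm:main}.

\begin{exm}\label{exm:wild-bundle}
In characteristic $p$, let $G=\Z/p$ act trivially on $\A^1=\Spec k[t]$, and let
a generator act on $\sO^2$ by
$\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. The curve is
equivariantly contractible. The bundle is not trivial, since its fibers at $0$
and $1$ are non-isomorphic representations.
\end{exm}

\end{document}
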